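\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\Sol}{Sol}
\newcommand{\rel}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{A Single Promise Problem Needs All the Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barto proved that a tractable Promise Constraint Satisfaction Problem (PCSP) over a finite template need not have a gadget reduction to any tractable finite-domain CSP. His example does not survive stronger reductions, since it can be solved in fixed-point logic with counting. We show that the phenomenon does survive. We construct a finite template whose PCSP is solvable in polynomial time but, unless P=NP, is not solved by any sentence of infinitary counting logic with nested oracles for finitely many tractable finite-domain CSPs. In particular, it has no Datalog or local consistency reduction to such a CSP. The reason is that linear equations modulo every number reduce to this one problem, while cyclic polymorphisms make finite oracles blind to all large primes.
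\end{abstract}

\section{Introduction}

Systems of linear equations can be solved in polynomial time modulo any fixed number, and also over the integers. The first task is a constraint problem over a finite domain and the second is not. Can a finite constraint problem really need the second?

A well-known example suggests that it can. We are given triples of variables and promised that some zero-one assignment puts exactly one 1 in each triple. We are asked only for an assignment that makes no triple constant. Brakensiek and Guruswami~\cite{BG21,BG19} found one by solving the equations $x+y+z=1$ over $\Z$ and rounding the positive values to 1 and the others to 0. Barto~\cite{Bar19} proved that no tractable finite-domain problem can take the place of $\Z$, provided that the reduction is by gadgets.

The proviso matters. The same problem is decided by checking that the equations, read over $\Q$, force no variable to equal $1/3$. This test can be written in fixed-point logic with counting~\cite{ADH15}. So once reductions may iterate and count, the example reduces to a trivial problem over two elements.

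This paper gives a finite promise problem that remains out of reach even for such reductions, and even if they may query finite-domain problems adaptively. The precise statements are Theorems~\ref{thm:one} and~\ref{thm:two}. We begin with the context.

\subsection{Constraint satisfaction and logical reductions}

For a relational structure $\rel C$, the problem $\CSP(\rel C)$ asks whether a given finite structure has a homomorphism to $\rel C$. When $\rel C$ is finite, it is in P or NP-complete~\cite{Bul17,Zhu20}. Gadget reductions, also known as pp-constructions, account for all the NP-complete cases.

Stronger reductions build the new instance by logical formulas. Dalmau and Opr\v{s}al~\cite{DO24} proposed Datalog reductions and showed that, when combined with gadgets, they are captured by one canonical \emph{local consistency reduction}. This reduction was further studied in~\cite{BHZ26}. Fixed-point logic with counting (FPC) is stronger still. It expresses linear programming~\cite{ADH15}, but not the solvability of linear equations over a finite group~\cite{ABD09}. One can add that ability, or any other finite-domain CSP, as an oracle. Hella~\cite{Hel23} studied such oracles under the name of CSP-quantifiers and proved a hierarchy theorem for them by domain size.

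\subsection{Promise CSPs}

A Promise CSP has two structures $\rel A\to\rel B$. The problem $\PCSP(\rel A,\rel B)$ is to tell the inputs that map to $\rel A$ from those that do not map even to $\rel B$; see~\cite{BBKO21}. The standard algorithms solve a linear program, a system of equations over $\Z$, or both~\cite{BGWZ20}.

Barto's theorem has been extended to many Boolean templates~\cite{AB21} and to some classes of infinite target structures~\cite{Mot25}. It is also known that a finite target may exist but have to be large~\cite{KMZ22}. These lower bounds concern gadget reductions. Such reductions are now regarded as too weak for promise problems~\cite{DO24}, and this applies to algorithms as well as to hardness. For instance, the recent algorithm of Nakajima, Verwimp, and \v{Z}ivn\'y~\cite{NVZ26} works by repeated adaptive calls to a solver for equations modulo a fixed prime.

This leaves a basic question. \emph{Does every tractable finite PCSP reduce to a tractable finite CSP once logical reductions are allowed?} A positive answer would mean that promises bring no new source of tractability, apart from counting. To our knowledge, the question was open even for local consistency reductions.

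\subsection{One PCSP needs all the primes}

We answer it in the negative. Section~\ref{sec:template} defines an explicit template $(\rel A,\rel B)$ with $|A|=36$ and $|B|=4$.

\begin{theorem}\label{thm:one}
The decision and search versions of $\PCSP(\rel A,\rel B)$ are solvable in polynomial time. For every $q\ge2$, the solvability of linear equations over $\Z_q$ with at most three variables per equation reduces to $\PCSP(\rel A,\rel B)$ by the local construction of Definition~\ref{def:X}.
\end{theorem}

We write $L^k(\cC)$ for infinitary logic with $k$ variables, counting, and oracles for the CSPs over the templates in $\cC$. The definition is in Subsection~\ref{subsec:logic}.

\begin{theorem}\label{thm:two}
Let $\cC$ be a set of finite CSP templates of bounded domain size. If a sentence of $L^k(\cC)$ solves $\PCSP(\rel A,\rel B)$ for some $k$, then $\CSP(\rel C)$ is NP-complete for some $\rel C\in\cC$.
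\end{theorem}

\begin{corollary}\label{cor}
Assume $\mathrm{P}\neq\mathrm{NP}$.
\begin{enumerate}
\item The problem $\PCSP(\rel A,\rel B)$ has no Datalog, local consistency, or FPC reduction to a tractable finite-domain CSP.
\item It is not solved by any sentence of FPC extended with quantifiers for all the tractable finite-domain CSPs. In particular, this logic does not capture polynomial time.
\end{enumerate}
\end{corollary}

The lower bound starts from the idea of~\cite{Bar19}. A tractable finite template has a cyclic polymorphism of every large prime arity $p$, and composing this operation with itself produces much more symmetry. Barto composes once. We compose along a subgroup series of a $p$-group, and conclude that an oracle sees only the quotient of its instance by any $p$-group of automorphisms. It therefore cannot detect a twist modulo $p$ of the kind introduced by Cai, F\"urer, and Immerman~\cite{CFI92}. Passing to such quotients is the method that Gr\"adel and Pakusa~\cite{GP19} used for linear-algebraic operators.

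The main work is to make one finite template sensitive to every $p$. Four colors cannot store a residue modulo a large number. However, we show that an unsolvable system forces any $\rel B$-coloring to contain a long ruler, and a residue can be stored as a position on it. Here we follow a second theme of~\cite{Bar19}: we prove that certain functions are \emph{tame}, meaning that their color is determined by their area. The ruler is a finite version of the almost uniform partitions in Savage's theory of qualitative probability~\cite{Sav54}. Rounding rules that combine thresholds with residues appear in~\cite{BG19}, and Larrauri~\cite{Lar25} showed that finite templates can encode unbounded computations on the numbers in a relaxed solution.

\section{Preliminaries}

\subsection{PCSP}

All structures are relational and have finite signatures. We write $\rel X\to\rel Y$ if there is a homomorphism from $\rel X$ to $\rel Y$. A \emph{finite PCSP template} is a pair of finite structures with $\rel A\to\rel B$. The decision version of $\PCSP(\rel A,\rel B)$ requires accepting every finite $\rel X$ with $\rel X\to\rel A$ and rejecting every finite $\rel X$ with $\rel X\not\to\rel B$. The search version requires a homomorphism to $\rel B$ for every input of the first kind. A sentence \emph{solves} the PCSP if it is true in the inputs of the first kind and false in those of the second.

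\subsection{Logic with oracles}\label{subsec:logic}

\begin{definition}
Let $\cC$ be a set of finite structures. The formulas of $L^k(\cC)$ use only the variables $v_1,\dots,v_k$. They are built from atomic formulas, including equalities, by negation, conjunction of arbitrary sets of formulas, counting quantifiers $\exists^{\ge j}v_i$, and oracle quantifiers.

An \emph{oracle quantifier} is specified by a template $\rel C\in\cC$, a dimension $d\le k$, and a number of copies $t$. For every relation $R$ of $\rel C$, of arity $r$, and every $(j_1,\dots,j_r)\in\{1,\dots,t\}^r$, it takes a formula with $rd$ distinguished distinct variables. Given an input $\rel X$ and an assignment $\mathbf a\in X^k$, these formulas define a structure on $X^d\times\{1,\dots,t\}$. The tuple $((\mathbf b_1,j_1),\dots,(\mathbf b_r,j_r))$ belongs to $R$ if the corresponding formula holds after its distinguished variables are reset to $\mathbf b_1,\dots,\mathbf b_r$. The quantified formula is true if this structure maps to $\rel C$.
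\end{definition}

This logic covers the reductions in Corollary~\ref{cor} for standard reasons. On structures of a given size, fixed points unfold into formulas with a bounded number of variables~\cite{Ott97}. The copies accommodate disjoint unions, gadgets, and number variables. Elements can be identified by adding the equality relation to $\rel C$, which does not change the complexity of its CSP. A single reduction or fixed-point sentence mentions only finitely many templates. Thus Corollary~\ref{cor} follows from Theorems~\ref{thm:one} and~\ref{thm:two}.

\subsection{Cyclic polymorphisms}

A \emph{polymorphism} of $\rel C$ is a homomorphism $s:\rel C^p\to\rel C$. It is \emph{cyclic} if it satisfies $s(a_1,a_2,\dots,a_p)=s(a_2,\dots,a_p,a_1)$ for all arguments. We use the following theorem of Barto and Kozik, in the form stated in~\cite{Bar19}.

\begin{theorem}[\cite{BK12}]\label{thm:cyclic}
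If $\rel C$ is finite and $\CSP(\rel C)$ is not NP-complete, then $\rel C$ has a cyclic polymorphism of every prime arity $p>|C|$.
\end{theorem}

\section{The template}\label{sec:template}

\subsection{Points and colors}

A \emph{point} is an element $(x,y,z)$ of
$$
S=\Z\times(\Q\cap[0,1])\times(\Q\cap[-4,4]).
$$
One should think of $y$ as a unit of length and of $z$ as a position on a ruler. For $y>0$, put
$$
N(y)=\lfloor 1/y\rfloor,\qquad \tau(x,y)=y\cdot(x\bmod N(y)),
$$
where $x\bmod N\in\{0,\dots,N-1\}$. So $\tau(x,y)$ is a multiple of $y$ in $[0,1)$ that marks the residue of $x$. The \emph{color} of a point is the pair of bits
$$
\chi(x,y,z)=
\begin{cases}
\big([z<\tau(x,y)],\ \lfloor z/y\rfloor\bmod 2\big)&\text{if }y>0,\\
\big([z<0],\ 0\big)&\text{if }y=0,
\end{cases}
$$
where $[\cdot]$ is 1 for a true statement and 0 for a false one.

Let $A=\{0,1\}\times\{0,1\}\times\{-4,\dots,4\}\subseteq S$ and $B=\{0,1\}^2$. The signature has a symbol $R_\rho$ for every $1\le r\le12$ and every $\rho\subseteq A^r$. We interpret it in three structures.
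\begin{itemize}
\item In $\rel A$, with domain $A$, it is $\rho$.
\item In $\rel S$, with domain $S$, it consists of the tuples $((x_i,y_i,z_i))_{i\le r}$ with two properties. First, $(x_1,\dots,x_r)$ is a combination of the corresponding vectors of the tuples in $\rho$, with integer coefficients summing to 1. Second, $(y_1,z_1,\dots,y_r,z_r)$ is a rational convex combination of the corresponding vectors of the tuples in $\rho$.
\item In $\rel B$, with domain $B$, it is the image under $\chi$ of the relation in $\rel S$.
\end{itemize}

The inclusion and $\chi$ are homomorphisms $\rel A\to\rel S\to\rel B$. Finding a homomorphism from a finite structure to $\rel S$ amounts to two independent tasks: a system of linear equations over $\Z$ for the first coordinates, and a linear program for the other two. Both take polynomial time~\cite{Sch86}, and so does the evaluation of $\chi$. This proves the first sentence of Theorem~\ref{thm:one}.

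\subsection{The reduction}

Let $\Lambda$ be a finite system of linear equations over $\Z_q$, of any lengths. For a set $K$ of its equations, let $\Sol(K)$ be the set of those assignments to the variables occurring in $K$ that satisfy $K$. If $K\subseteq K'$, then a function on $\Sol(K)$ is also read as a function on $\Sol(K')$, by restricting its argument.

\begin{definition}\label{def:X}
The elements of $\rel X_h(\Lambda)$ are the pairs $(K,\varphi)$, where $K$ is a set of at most $h$ equations and $\varphi:\Sol(K)\to A$. We call $K$ the \emph{context} of the element. A tuple $((K_1,\varphi_1),\dots,(K_r,\varphi_r))$ belongs to $R_\rho$ if
$$
(\varphi_1(\xi),\dots,\varphi_r(\xi))\in\rho\quad\text{for all }\xi\in\Sol(K_1\cup\dots\cup K_r).
$$
\end{definition}

If $\Lambda$ has a solution, then evaluating at this solution is a homomorphism $\rel X_h(\Lambda)\to\rel A$. If $q$ and $h$ are fixed and each equation has at most three variables, then $\rel X_h(\Lambda)$ is computable in polynomial time.

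\section{Every modulus is detected}

In this section we finish the proof of Theorem~\ref{thm:one}. Given $q\ge2$, set
$$
\ell=100q,\qquad m=(q+1/2)\,\ell,\qquad n=2m(m+1),\qquad h=3^n.
$$

\begin{proposition}\label{prop:sound}
If a system $\Lambda$ over $\Z_q$ has no solution, then $\rel X_h(\Lambda)\not\to\rel B$.
\end{proposition}

Suppose that $\Lambda$ has no solution and that a homomorphism $\rel X_h(\Lambda)\to\rel B$ exists. We fix one and call its values the \emph{colors} of the elements.

Subsection~\ref{subsec:witness} extracts from the colors an ordering of sets of partial solutions. Subsection~\ref{subsec:blocks} uses the unsolvability of $\Lambda$ to find $m$ nearly equal blocks, and Subsection~\ref{subsec:tame} shows that they behave like a ruler. In Subsection~\ref{subsec:clock} we take $\ell$ blocks as the unit and locate the marks on the ruler. In Subsection~\ref{subsec:contra} the marks yield a solution of $\Lambda$, a contradiction.

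\subsection{Witnesses}\label{subsec:witness}

A \emph{function} will mean an integer-valued function on some $\Sol(K)$ with $|K|\le h$. Equalities and inequalities between functions are meant pointwise, on the solutions of the union of their contexts. An \emph{event} is a zero-one function, which we also regard as a set. An element of $\rel X_h(\Lambda)$ is thus a triple $(x,y,z)$, where $x$ and $y$ are events and $z$ is a function with $|z|\le4$.

\begin{lemma}\label{lem:witness}
For any at most $12$ elements $(x_i,y_i,z_i)$ there are points of $S$, called their \emph{witnesses}, that have the same colors as these elements and the following properties.
\begin{itemize}
\item Every affine equation satisfied by the functions $x_i$ is satisfied by the first coordinates of the witnesses.
\item Every affine equation or non-strict affine inequality satisfied by the functions $y_i,z_i$ is satisfied by the second and third coordinates of the witnesses.
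\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho$ be the set of tuples of values that the elements take on the solutions of the union of their contexts. The elements form a tuple in $R_\rho$, so their colors are the colors of a tuple in the relation $R_\rho$ of $\rel S$. Affine combinations preserve affine equations, and convex combinations also preserve the inequalities.
\end{proof}

In particular, the color of a triple does not depend on the context in which we read it. Call a function $z$ with $|z|\le4$ \emph{negative} if the first bit of the color of $(0,0,z)$ is 1. This happens exactly when the third coordinate of its witness is less than zero. Lemma~\ref{lem:witness} immediately gives the following rules, for functions with values in $[-4,4]$.
\begin{itemize}
\item[(O1)] The constant $-1$ is negative and the constant $0$ is not.
\item[(O2)] If $z$ and $z'$ are not negative and $z''\ge z+z'$, then $z''$ is not negative.
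\item[(O3)] If $z$ and $z'$ are both negative, then $z+z'\ge0$ does not hold.
\end{itemize}

For events $P$ and $Q$ with a common context, write $P\preceq Q$ if $Q-P$ is not negative. By (O3), any two such events are comparable. By (O1) and (O2), the relation $\preceq$ is transitive and extends inclusion. It is also \emph{additive}: if the events $P_i$ are pairwise disjoint, the events $Q_i$ are pairwise disjoint, and $P_i\preceq Q_i$ for each $i$, then $\sum_iP_i\preceq\sum_iQ_i$. To see this, add the differences $Q_i-P_i$ one at a time.

\subsection{Unsolvable systems have nearly equal blocks}\label{subsec:blocks}

\begin{lemma}\label{lem:split}
Let $Y$ be an event whose context has fewer than $h$ equations. After adding one equation to the context, $Y$ can be partitioned into at most three events $P$, each satisfying $P\preceq Y-P$.
\end{lemma}

\begin{proof}
For an equation $e$ and $a\in\Sol(\{e\})$, let $P_{e,a}$ be the part of $Y$ on which the variables of $e$ take the values $a$. Call $a$ \emph{heavy} for $e$ if $Y-2P_{e,a}$ is negative.

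If $a$ is heavy for $e$ and $a'$ is heavy for $e'$, then $P_{e,a}$ and $P_{e',a'}$ intersect. Otherwise $(Y-2P_{e,a})+(Y-2P_{e',a'})\ge0$, contrary to (O3). Hence $a$ and $a'$ agree on their common variables. If every equation had a heavy solution, these would therefore combine into a solution of $\Lambda$. So some equation $e$ has none.

List its solutions as $a_1,\dots,a_t$ and put $Y_j=P_{e,a_1}+\dots+P_{e,a_j}$. Let $j\ge0$ be the largest index with $Y_j\preceq Y-Y_j$. If $j=t$, then the partition with the single part $Y$ works. Otherwise take the parts $Y_j$, $P_{e,a_{j+1}}$, and $Y-Y_{j+1}$. They have the required property by the choice of $j$, the choice of $e$, and the maximality of $j$, respectively.
\end{proof}

Start with the event $1$ in the empty context, and apply the lemma to all current parts for $n$ rounds. This uses a set $W$ of at most $(3^n-1)/2<h$ equations and ends with a partition of $\Sol(W)$ into \emph{cells}. Each cell $T$ is the last member of a chain $1=Y_0\supseteq Y_1\supseteq\dots\supseteq Y_n=T$ with $Y_i\preceq Y_{i-1}-Y_i$. Consequently,
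\begin{equation}\label{eq:light}
\text{for each cell $T$ there are $n$ pairwise disjoint events $E$ with $T\preceq E$.}
\end{equation}

Sort the cells as $T_1\succeq T_2\succeq\cdots$ and continue the list with empty events. Deal them out in turn to $m$ \emph{blocks}
$$
G_i=T_i+T_{i+m}+T_{i+2m}+\cdots\qquad(1\le i\le m).
$$
Put $G_i'=G_i-T_i$ and $H=T_1+\dots+T_m$.

\begin{lemma}\label{lem:blocks}
For all $i$ and $j$ we have $G_i'\preceq G_j$, $H\preceq G_j$, and $G_j\not\preceq0$.
\end{lemma}

\begin{proof}
We have $T_{i+tm}\preceq T_{j+(t-1)m}$ for each $t\ge1$, so the first claim follows by additivity.

Suppose that the second claim fails. Then $G_j\preceq H$, and so $1$ is the disjoint union of the $m+1$ events $H,G_1',\dots,G_m'$, each of which is $\preceq H$. Take the $n$ events given by~\eqref{eq:light} for $T_1$. By additivity, $H$ is $\preceq$ the union of any $m$ of them, and therefore $1$ is $\preceq$ the union of any $m(m+1)$ of them. Since $n=2m(m+1)$, there are disjoint events $E$ and $E'$ with $1\preceq E$ and $1\preceq E'$. But $-1\ge(E-1)+(E'-1)$, which contradicts (O1) and (O2).

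Finally, if $G_j\preceq0$, then $T_1\preceq H\preceq0$. Every cell is then $\preceq0$, and additivity gives $1\preceq0$, contrary to (O1).
\end{proof}

\subsection{Step functions are tame}\label{subsec:tame}

\begin{definition}
A \emph{step function} is a function $z=a_1G_1+\dots+a_mG_m$ with integer coefficients $a_i\in[-4,4]$. Its \emph{area} is $a_1+\dots+a_m$.
\end{definition}

\begin{lemma}\label{lem:tame}
Every step function of area at most $-5$ is negative.
\end{lemma}

\begin{proof}
We first show that a step function $z$ of area at least $4$ is not negative. Write $z=z^+-z^-$ with the positive and negative parts, and let $b$ be the area of $z^-$. Outside $H$, the function $z^-$ is a sum of $b$ events of the form $G_i'$. Inside $H$, it is a sum of four subsets of $H$. By Lemma~\ref{lem:blocks}, $z^-$ is thus a sum of $b+4$ events, each of which is $\preceq$ every block.

The function $z^+$ is a sum of at least $b+4$ blocks, possibly repeated. Pair the events with distinct terms of this sum and add the differences one at a time. All partial sums lie between $-z^-$ and $z^+$, so (O2) applies at each step. The total is at most $z$, so $z$ is not negative.

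Now let $z$ have area at most $-5$, and choose a block $G$ whose coefficient in $z$ is less than zero. Then $-z-G$ is a step function of area at least $4$, so it is not negative. If $z$ were not negative either, (O2) would give $G\preceq0$, contrary to Lemma~\ref{lem:blocks}.
\end{proof}

\subsection{Marks are near multiples of the unit}\label{subsec:clock}

Put $Z_j=G_1+\dots+G_j$ for $0\le j\le m$, and $Z_{-1}=-G_1$. Then $Z_j$ has area $j$, and $Z_m=1$. Our unit is the event $U=Z_\ell$.

From now on we apply Lemma~\ref{lem:witness} to elements of the form $(x,U,Z_j)$, together with \emph{tests} $(0,0,g)$ for step functions $g$. We write $y$ for the common second coordinate of the witnesses of the former elements, and $z_j$ for the third coordinate that belongs to $Z_j$.

Suppose that $g$ is an integer combination of $1$, $U$, and the $Z_j$ in use. The third coordinate of its witness is then the same combination of $1$, $y$, and the $z_j$. By Lemma~\ref{lem:tame}, \emph{this combination is less than zero whenever $g$ has area at most $-5$}. The test $-U$ is always included, so that $y>0$. No application will involve more than 11 elements.

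Let $\kappa_j$ be the second bit of the color of $(0,U,Z_j)$. By Lemma~\ref{lem:witness}, it is also the second bit of the color of $(x,U,Z_j)$ for any event $x$. Call $j\in\{1,\dots,m\}$ a \emph{tick} if $\kappa_{j-1}\ne\kappa_j$.

\begin{lemma}\label{lem:tick}
For every tick $j$ there is an integer $i\ge1$ with $|j-i\ell|\le6i$.
\end{lemma}

\begin{proof}
We use induction on $j$. Any witnesses of $(0,U,Z_{j-1})$ and $(0,U,Z_j)$ satisfy $0\le z_{j-1}\le z_j$ and $\lfloor z_{j-1}/y\rfloor\ne\lfloor z_j/y\rfloor$. Hence
$$
z_{j-1}<cy\le z_j\quad\text{for some integer }c\ge1.
$$
In particular $z_j\ge y$, and the test $Z_j-U$ gives $j\ge\ell-4$. If $j\le\ell+6$, we can take $i=1$.

Otherwise put $a=j-\ell-6$ and $b=j-\ell+5$. Add the elements $(0,U,Z_a)$ and $(0,U,Z_b)$ and the tests
$$
Z_a+U-Z_{j-1},\qquad Z_j-U-Z_b,\qquad Z_b-Z_a-U.
$$
Their areas are $-5$, $-5$, and $11-\ell$. It follows that $z_a<(c-1)y<z_b$ and $z_b-z_a<y$. Thus $\lfloor z_b/y\rfloor=\lfloor z_a/y\rfloor+1$, and so $\kappa_a\ne\kappa_b$. There is therefore a tick $j'$ with $a<j'\le b$. It satisfies $j'<j$ and $|j-j'-\ell|\le5$, and the induction hypothesis for $j'$ finishes the proof.
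\end{proof}

Call an event \emph{simple} if its context is a single equation. For a simple event $x$, the triples $(x,U,Z_j)$ are elements, since $|W|<h$. The \emph{mark} $t(x)$ is the least $j\in\{0,\dots,m\}$ for which the first bit of the color of $(x,U,Z_j)$ is 0. It exists because $Z_m=1$ and $\tau<1$.

Let $t=t(x)$. The witnesses of $(x,U,Z_{t-1})$ and $(x,U,Z_t)$ share their first two coordinates, so they have the same value $\tau$. They satisfy
\begin{equation}\label{eq:mark}
z_{t-1}\le\tau\le z_t.
\end{equation}
For $t\ge1$ this follows from the colors, and the left inequality is strict. For $t=0$ the left inequality holds because $z_{-1}\le0\le\tau$.

\begin{lemma}\label{lem:near}
For every simple event $x$ there is a unique integer $i(x)$ with $|t(x)-i(x)\ell|\le6q$.
\end{lemma}

\begin{proof}
Uniqueness follows from $\ell=100q$. Let $t=t(x)$; we may assume that $t\ge1$. The test $Z_t-Z_{t-1}-U$ gives $z_t-z_{t-1}<y$. The interval $(z_{t-1},z_t]$ contains $\tau$, which is a multiple of $y$, so it contains exactly one multiple of $y$. Hence $t$ is a tick, and Lemma~\ref{lem:tick} provides $i$ with $|t-i\ell|\le6i$. Finally, $i\le q$, since $t\le m<(q+1)(\ell-6)$.
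\end{proof}

\subsection{Contradiction}\label{subsec:contra}

For a simple event $x$, let $v(x)\in\Z_q$ be the residue of $i(x)$.

\begin{lemma}\label{lem:add}
We have $v(1)=1$. If simple events satisfy $x+x'=x''$, then $v(x)+v(x')=v(x'')$.
\end{lemma}

\begin{proof}
Let $t=t(1)$. The test $2U-1$ has area $2\ell-m\le-\ell/2$, so $y<1/2$. Thus $N(y)\ge2$ and $\tau(1,y)=y$. By~\eqref{eq:mark}, $z_{t-1}\le y\le z_t$. The tests $Z_t-U$ and $U-Z_{t-1}$ now give $\ell-4\le t\le\ell+5$, so $i(1)=1$.

For the second claim, let $t,t',t''$ be the three marks and put $d=t+t'-t''$. The step functions
$$
f=Z_{t-1}+Z_{t'-1}-Z_{t''},\qquad g=Z_t+Z_{t'}-Z_{t''-1}
$$
have areas $d-2$ and $d+1$. Take witnesses for the six elements that give~\eqref{eq:mark} for $x$, $x'$, and $x''$, together with the tests $-U$, $-f$, $g$, $1-f$, and $g+U-1$. All these tests have values in $[-4,4]$.

Let $\bar f$ and $\bar g$ be the combinations of the $z_j$ that correspond to $f$ and $g$, and let $\tau,\tau',\tau''$ be the three values of $\tau$. By~\eqref{eq:mark},
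$$
\bar f\le\tau+\tau'-\tau''\le\bar g.
$$
The first coordinates of the witnesses satisfy the equation $x+x'=x''$. Hence $\tau+\tau'-\tau''$ is either $0$ or $N(y)y$, and the latter lies in $(1-y,1]$.

In the first case, $-\bar f\ge0$ and $\bar g\ge0$. The areas of $-f$ and $g$ are then at least $-4$, so $-5\le d\le6$. In the second case, $1-\bar f\ge0$ and $\bar g+y-1\ge0$, and in the same way $m-\ell-5\le d\le m+6$.

By Lemma~\ref{lem:near}, the number $(i(x)+i(x')-i(x''))\,\ell$ differs from $d$ by at most $18q$. It is therefore within $18q+6<\ell/2$ of either $0$ or the interval
$$
[m-\ell,m]=[(q-1/2)\ell,\ (q+1/2)\ell].
$$
So $i(x)+i(x')-i(x'')$ is $0$ or $q$.
\end{proof}

The lemma gives $v(0)=0$. It then shows that $v$ agrees on equal simple events, even if they belong to different equations. For a variable $w$ of $\Lambda$ and $a\in\Z_q$, let $[w=a]$ be the corresponding event at any equation containing $w$, and define
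$$
\bar w=\sum_{a\in\Z_q}a\cdot v([w=a]).
$$
Consider an equation $e$, say $\sum_wc_ww=b$. Splitting the events at $e$ into singletons, we obtain
$$
\sum_wc_w\bar w=\sum_{\xi\in\Sol(\{e\})}v(\{\xi\})\sum_wc_w\,\xi(w)=b\cdot v(1)=b.
$$
So the values $\bar w$ solve $\Lambda$. This contradiction proves Proposition~\ref{prop:sound}, and with it Theorem~\ref{thm:one}.

\section{Finite oracles miss a prime}

In this section we prove Theorem~\ref{thm:two}. By Theorem~\ref{thm:cyclic}, applied with a prime that exceeds all the domain sizes, it suffices to prove the following statement. It involves no complexity assumption.

\begin{theorem}\label{thm:twins}
Let $p$ be a prime, and suppose that every template in $\cC$ has a cyclic polymorphism of arity $p$. For every $k$ there are finite structures $\rel X^0\to\rel A$ and $\rel X^1\not\to\rel B$ that satisfy the same sentences of $L^k(\cC)$.
\end{theorem}

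\subsection{Oracles see only quotients}

If a group $\Delta$ acts on a structure $\rel I$ by automorphisms, let $\rel I/\Delta$ be the structure on the set of orbits whose relations are the images of the relations of $\rel I$. The next lemma is an iteration of the composition used in~\cite{Bar19}. We regard it as folklore and include the proof.

\begin{lemma}\label{lem:average}
Let $\rel C$ have a cyclic polymorphism $s$ of prime arity $p$, and let a finite $p$-group $\Delta$ act on $\rel I$ by automorphisms. Then $\rel I\to\rel C$ if and only if $\rel I/\Delta\to\rel C$.
\end{lemma}

\begin{proof}
We need to turn a homomorphism $\rel I\to\rel C$ into one that is constant on the orbits; the converse is trivial. Choose subgroups $1=\Delta_0<\Delta_1<\dots<\Delta_t=\Delta$, each normal of index $p$ in the next. Suppose that $f:\rel I\to\rel C$ is $\Delta_i$-invariant. Pick $\gamma\in\Delta_{i+1}\setminus\Delta_i$ and define
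$$
f'(u)=s\big(f(u),f(\gamma u),\dots,f(\gamma^{p-1}u)\big).
$$
This is a homomorphism because $s$ is a polymorphism. It is $\Delta_i$-invariant by normality. Since $\gamma^p\in\Delta_i$, replacing $u$ by $\gamma u$ shifts the arguments of $s$ cyclically. So $f'$ is $\Delta_{i+1}$-invariant, and $t$ such steps finish the proof.
\end{proof}

\subsection{Two systems with the same orbits}

Let $h$ be the constant of Proposition~\ref{prop:sound} for $q=p$, and let $V=\{1,\dots,2kh+1\}$. Take a variable $w_{uv}$ over $\Z_p$ for each pair $u<v$ in $V$. For $b\in\{0,1\}$, the system $\Lambda^b$ has one equation for each $u\in V$:
$$
\sum_{v>u}w_{uv}-\sum_{v<u}w_{vu}=
\begin{cases}b&\text{if }u=1,\\0&\text{otherwise.}\end{cases}
$$
We identify the equations with the elements of $V$, and write $\Sol^b(K)$ for the solution sets in $\Lambda^b$. The left-hand sides sum to zero. So $\Lambda^1$ has no solution, while the solutions of $\Lambda^0$ form a $p$-group $\Gamma$. Put $\rel X^b=\rel X_h(\Lambda^b)$. Then $\rel X^0\to\rel A$, and $\rel X^1\not\to\rel B$ by Proposition~\ref{prop:sound}.

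\begin{lemma}\label{lem:coset}
If $K$ is a proper subset of $V$, then $\Sol^1(K)$ is a coset of $\Sol^0(K)$, and the restriction map $\Gamma\to\Sol^0(K)$ is onto.
\end{lemma}

\begin{proof}
Fix $r\notin K$. Any solution of $K$, in either system, extends to a solution of all the equations except possibly $r$. Indeed, first assign arbitrary values to the remaining variables that do not involve $r$. Then, for each $u\notin K\cup\{r\}$, use the variable joining $u$ and $r$ to satisfy the equation $u$.

In $\Lambda^0$, the equation $r$ follows from the others, which gives the second claim. Applying the same extension in $\Lambda^1$ to the empty set shows that $\Sol^1(K)$ is nonempty, which gives the first.
\end{proof}

For an element $(K,\varphi)$ and an assignment $\sigma$, write $\sigma+(K,\varphi)$ for the pair consisting of $K$ and the function $\xi\mapsto\varphi(\xi-\sigma)$. Here $\sigma$ is restricted to the variables of $K$. In this way $\Gamma$ acts by automorphisms on both $\rel X^0$ and $\rel X^1$. If $\sigma$ solves $K$ in $\Lambda^1$, the same formula takes an element of $\rel X^0$ to an element of $\rel X^1$.

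\begin{definition}
Let $\mathbf a$ and $\mathbf a'$ be tuples of the same length, at most $2k$, from $\rel X^0$ and $\rel X^1$. Let $K$ be the union of the contexts in $\mathbf a$. We write $\mathbf a\sim\mathbf a'$ if $\mathbf a'=\sigma+\mathbf a$ entrywise for some $\sigma\in\Sol^1(K)$.
\end{definition}

\begin{lemma}\label{lem:sim}
The relation $\sim$ has the following properties.
\begin{enumerate}
\item For a tuple of length at most $2k$ in either structure, the tuples related to it form exactly one $\Gamma$-orbit.
\item Related tuples have the same stabilizer in $\Gamma$.
\item Related tuples remain related if the same entries are deleted from both, or both are permuted in the same way.
\item Related tuples satisfy the same atomic formulas.
\end{enumerate}
\end{lemma}

\begin{proof}
The union $K$ has at most $2kh<|V|$ members, so the first property follows from Lemma~\ref{lem:coset}. The second holds because translations commute. For the third, restrict $\sigma$. For the fourth, note that translation by $\sigma$ is a bijection $\Sol^0(K')\to\Sol^1(K')$ for every $K'\subseteq K$, and that it preserves the values of the entries.
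\end{proof}

\subsection{Related tuples are equivalent}

We prove by induction on formulas that related $k$-tuples $\mathbf a\sim\mathbf a'$ satisfy the same formulas of $L^k(\cC)$. Since related $k$-tuples exist, this will prove Theorem~\ref{thm:twins}. Atomic formulas are covered by Lemma~\ref{lem:sim}, and negations and conjunctions are immediate.

Let $\Delta$ be the common stabilizer of $\mathbf a$ and $\mathbf a'$. For tuples of length $j\le k$, write $\mathbf b\approx\mathbf b'$ if $\mathbf a\mathbf b\sim\mathbf a'\mathbf b'$.

Every $\mathbf b$ has such a partner. Indeed, $\mathbf a\mathbf b$ is related to some $\mathbf a''\mathbf b''$. Then $\mathbf a\sim\mathbf a''$, so some element of $\Gamma$ moves $\mathbf a''$ to $\mathbf a'$, and we apply it to $\mathbf b''$ as well. By Lemma~\ref{lem:sim}, the partners of $\mathbf b$ form one $\Delta$-orbit, and the same holds with the two structures exchanged. Thus $\approx$ matches the $\Delta$-orbits of $j$-tuples in $\rel X^0$ bijectively with those in $\rel X^1$. Matched orbits have equal sizes, because related tuples have equal stabilizers.

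If $\mathbf b\approx\mathbf b'$ and we reset $j$ variables to these tuples, the resulting assignments are again related. So the induction hypothesis applies to them.

Consider a counting quantifier. The two sets being counted are $\Delta$-invariant, since $\Delta$ acts by automorphisms fixing the assignments. By the induction hypothesis they consist of matched orbits. They therefore have the same size.

Consider an oracle quantifier for $\rel C\in\cC$, of dimension $d$. Let $\rel I$ and $\rel I'$ be the structures that it defines in $\rel X^0$ and $\rel X^1$. The group $\Delta$ acts on both by automorphisms, fixing the index of the copy. The matching of orbits of $d$-tuples gives a bijection between the domains of $\rel I/\Delta$ and $\rel I'/\Delta$.

This bijection is an isomorphism. Suppose that $((\mathbf b_1,j_1),\dots,(\mathbf b_r,j_r))$ is in a relation of $\rel I$. Since $rd\le k$, we can choose $\mathbf b_1'\cdots\mathbf b_r'$ with $\mathbf b_1\cdots\mathbf b_r\approx\mathbf b_1'\cdots\mathbf b_r'$. By the induction hypothesis, $((\mathbf b_1',j_1),\dots,(\mathbf b_r',j_r))$ is in the same relation of $\rel I'$. Moreover, $\mathbf b_i\approx\mathbf b_i'$ for each $i$. The other direction is symmetric. Lemma~\ref{lem:average} now gives
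$$
\rel I\to\rel C\iff\rel I/\Delta\to\rel C\iff\rel I'/\Delta\to\rel C\iff\rel I'\to\rel C.
$$
This completes the induction and the proof of Theorem~\ref{thm:two}.

\section{Conclusion}

Linear programming together with equations over $\Z$ solves $\PCSP(\rel A,\rel B)$. We have shown that the integers cannot be replaced here by any finite collection of tractable finite-domain problems, however these are combined by counting and iteration.

The bound on the domain size in Theorem~\ref{thm:two} is necessary. An integer system is solvable exactly when it is solvable modulo every $q$, and linear programming is definable with counting. So an infinite conjunction that uses the oracles for all the rings $\Z_q$ does solve our problem.

Our template was designed for the proof, and it would be good to have a smaller one.

\begin{question}
Does Theorem~\ref{thm:two} hold for some tractable Boolean template? Does 1-in-3 versus not-all-equal have a local consistency reduction to a tractable finite-domain CSP?
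\end{question}

Rank logic with a uniform rank operator has access to all primes, yet it does not capture polynomial time~\cite{Lic23}. Our reduction does not transfer that lower bound, because the size $h$ of the contexts grows with the modulus.

\begin{question}
Is there a tractable finite PCSP that is not solved by any sentence of rank logic?
\end{question}

Finally, Theorem~\ref{thm:one} places one tractable promise problem above linear equations modulo all numbers at once. It may be possible to do the same for all the tractable CSPs.

\begin{question}
Is there a tractable finite PCSP to which every tractable finite-domain CSP has a local consistency reduction?
\end{question}

\end{document}
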